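# A direct proof of the factorization theorem for Schur multipliers on $\mathcal B(L^p,L^q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coine proved that, for $1\le q\le p\le\infty$, a kernel is a Schur multiplier on $\mathcal B(L^p,L^q)$ exactly when the associated operator $L^1\to L^\infty$ factors through an inclusion $L^p(\mu)\to L^q(\mu)$. We give a short proof that treats the factorization as a moment problem and solves it by one Hahn–Banach extension. The proof covers all these exponents and all localizable measure spaces, with equality of norms. It uses no result from the theory of operator ideals.

## 1. Introduction

### Notation

Scalars are complex and pairings are bilinear. We use the conventions $1/\infty=0$ and $t^0=1$ for all $t\ge0$. Fix $1\le q\le p\le\infty$ and define $r\in[1,\infty]$ by
$$\frac1p+\frac1{q'}+\frac1r=1 .$$
Call a measure $\mu$ *admissible* if $p=q$ or if $\mu$ is a probability measure. The inclusion $I:L^p(\mu)\to L^q(\mu)$ is then a contraction.

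Let $(\Omega_1,\mu_1)$ and $(\Omega_2,\mu_2)$ be localizable measure spaces, so that $L^1(\mu_i)^*=L^\infty(\mu_i)$. Let $\phi\in L^\infty(\Omega_1\times\Omega_2)$. Tensor products are algebraic, and $f\otimes g$ is the function $f(s)g(t)$. Put
$$\Phi(v)=\iint\phi\,v\,d\mu_1\,d\mu_2\qquad\big(v\in L^1(\mu_1)\otimes L^1(\mu_2)\big),$$
and define $u_\phi:L^1(\mu_1)\to L^\infty(\mu_2)$ by $\langle u_\phi f,g\rangle=\Phi(f\otimes g)$.

A kernel $k\in L^{p'}(\mu_1)\otimes L^q(\mu_2)$ defines a finite rank operator $L^p(\mu_1)\to L^q(\mu_2)$ of norm
$$\|k\|=\sup\Big\{\Big|\iint k\cdot(x\otimes y)\Big| : \|x\|_p\le1,\ \|y\|_{q'}\le1\Big\}.$$
Let $T_\phi(k)$ be the operator with kernel $\phi k$. One calls $\phi$ a *Schur multiplier* on $\mathcal B(L^p(\mu_1),L^q(\mu_2))$ if $T_\phi$ is bounded for the operator norms. Thus $\|T_\phi\|\le C$ means that
$$|\Phi(k\cdot(x\otimes y))|\le C\,\|k\|\,\|x\|_p\,\|y\|_{q'}\tag{1}$$
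for all such $k$ and all $x\in L^p(\mu_1)$, $y\in L^{q'}(\mu_2)$.

Coine also states his theorem in terms of an ideal norm $L_{q,p'}$, whose definition we write out. Let $M\subset L^1(\mu_1)$ and $N\subset L^1(\mu_2)$ be finite-dimensional, and let $v\in M\otimes N$. Put
$$\alpha'(v;M,N)=\sup\Big|\sum_i\lambda_i\,(a_i\otimes b_i)(v)\Big|,$$
where the supremum is over all finite families $\lambda_i\in\mathbb C$, $a_i\in M^*$, $b_i\in N^*$ such that
$$\|(\lambda_i)\|_{\ell_r}\le1,\qquad \|(a_i(f))\|_{\ell_p}\le\|f\|_1,\qquad \|(b_i(g))\|_{\ell_{q'}}\le\|g\|_1\tag{2}$$
for all $f\in M$ and $g\in N$. The dual Lapresté norm is $\alpha'(v)=\inf_{M,N}\alpha'(v;M,N)$. Then $L_{q,p'}(u_\phi)$ is the least $C$ with $|\Phi(v)|\le C\alpha'(v)$ for all $v$, and $u_\phi\in\mathcal L_{q,p'}$ means that it is finite.

### The theorem

**Theorem** (Coine [3, Theorem 4.2 and Corollary 4.3]). *Let $1\le q\le p\le\infty$ and $C>0$. The following are equivalent.*

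**(a)** *$\phi$ is a Schur multiplier on $\mathcal B(L^p(\mu_1),L^q(\mu_2))$ with $\|T_\phi\|\le C$.*

**(b)** *There are an admissible measure $\mu$ and operators $R:L^1(\mu_1)\to L^p(\mu)$ and $S:L^q(\mu)\to L^\infty(\mu_2)$ with $u_\phi=SIR$ and $\|R\|\,\|S\|\le C$.*

**(c)** *$L_{q,p'}(u_\phi)\le C$.*

*If $p>1$ and $q<\infty$, they are also equivalent to:*

**(d)** *There are an admissible measure $\mu$, $a\in L^\infty(\mu_1;L^p(\mu))$ and $b\in L^\infty(\mu_2;L^{q'}(\mu))$ with $\|a\|\,\|b\|\le C$ and*
$$\phi(s,t)=\langle a(s),b(t)\rangle\quad\text{almost everywhere.}$$

In particular $\|T_\phi\|=L_{q,p'}(u_\phi)=\min\|R\|\,\|S\|$. In (d), the space $L^\infty(\mu_i;L^\infty(\mu))$ means $L^\infty(\mu_i\times\mu)$. Section 4 explains how (d) is read for measures that are not $\sigma$-finite.

### Previous work

For $p=q=2$ the theorem goes back to Grothendieck in the discrete case (see [8, Theorem 5.1]), and to Haagerup and Peller in the measurable case (see [6, 9]). The discrete case $p=q<\infty$ is [8, Theorem 5.10]. Bennett [2] characterized the multipliers on $\mathcal B(\ell_p,\ell_q)$ in a different way, through absolutely summing operators.

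The only proof of the full theorem that I know is Coine's. He reduces to finite matrices, both for multipliers [3, Proposition 2.3] and for tensor norms [3, Lemma 4.1]. He then applies two substantial results:

1. Kwapień's domination theorem [4, Theorem 19.2], to compute $\alpha'$ on $\ell_1^n\otimes\ell_1^m$.
2. The factorization theorem for $(p,q)$-factorable operators [4, Theorem 18.11], to pass from (c) to (b). Its standard proof uses ultraproducts, the representation of abstract $L^p$-spaces and, for $q<p$, Maurey's factorization theorem.

### What is new

The contribution of this paper is a direct proof of the hard implication (a) ⇒ (b), given in Section 2. It uses none of the results above, no discretization and no tensor norms. Its tools are the Hahn–Banach theorem and the Riesz and Lebesgue–Radon–Nikodym theorems on a Stone–Čech compactification. The implications (b) ⇒ (c) ⇒ (a) then need only Hölder's inequality and approximation by simple functions.

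The idea is to write $\phi$ as an average of rank one kernels $x\otimes y$, with bounds on the $p$-th moments of $x$ and the $q'$-th moments of $y$. Lemma 1 shows that a single use of (1) gives the positivity condition for this moment problem.

The surrounding techniques are classical. Extending a dominated functional on a space of functions is M. Riesz's method for moment problems. It is also familiar from the factorization theorems of Pietsch, Lindenstrauss–Pełczyński and Kwapień (see [7, Chapters 1–2]). Lemma 3 is the standard description of $C(K)^*$ as an $L^1$-space (see [1, Chapter 4]), and we include its proof.

## 2. Every multiplier factors: (a) ⇒ (b)

By scaling, assume that (1) holds with $C=1$. We shall construct an admissible $\mu$ and contractions $R:L^1(\mu_1)\to L^p(\mu)$ and $Q:L^1(\mu_2)\to L^{q'}(\mu)$ such that
$$\Phi(f\otimes g)=\int Rf\cdot Qg\,d\mu .\tag{3}$$
This gives (b), with $S$ defined by $\langle Sh,g\rangle=\int h\cdot Qg\,d\mu$.

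Let $W$ be the set of pairs $(x,y)\in L^\infty(\mu_1)\times L^\infty(\mu_2)$. A *weight* is a function on $W$ of the form
$$w(x,y)=c+\int\sigma|x|^p\,d\mu_1+\int\tau|y|^{q'}\,d\mu_2,$$
where $c\in\mathbb R$, $\sigma\in L^1_+(\mu_1)$ and $\tau\in L^1_+(\mu_2)$. If $p=\infty$, we omit the first integral and require $\|x\|_\infty\le1$ in the definition of $W$. If $q'=\infty$, we do the same with the second integral and $y$. The weights form a convex cone.

For $f\in L^1(\mu_1)$, $g\in L^1(\mu_2)$ and $v\in L^1(\mu_1)\otimes L^1(\mu_2)$, define functions on $W$ by
$$\hat f(x,y)=\int fx\,d\mu_1,\qquad \hat g(x,y)=\int gy\,d\mu_2,\qquad \hat v(x,y)=\iint v\cdot(x\otimes y).$$

### Step 1. The key inequality

**Lemma 1.** *If $w$ is a weight and $\operatorname{Re}\hat v\le w$ on $W$, then $\operatorname{Re}\Phi(v)\le w(1,1)$.*

*Proof.* Write $v=\sum_n f_n\otimes g_n$. Adding $\varepsilon\sum|f_n|$ to $\sigma$ and $\varepsilon\sum|g_n|$ to $\tau$ preserves the hypothesis and changes $w(1,1)$ by $O(\varepsilon)$. So we may assume that $\varepsilon|f_n|\le\sigma$ and $\varepsilon|g_n|\le\tau$ for some $\varepsilon>0$. With $0/0=0$, put
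$$\xi=\sigma^{1/p},\qquad \eta=\tau^{1/q'},\qquad k=\sum_n\frac{f_n}{\xi}\otimes\frac{g_n}{\eta}.$$
Since $\varepsilon|f_n/\xi|\le\sigma^{1/p'}$ and $\varepsilon|g_n/\eta|\le\tau^{1/q}$, we have $k\in L^{p'}(\mu_1)\otimes L^q(\mu_2)$. Also $v=k\cdot(\xi\otimes\eta)$, so $\hat v(x,y)=\iint k\cdot(\xi x\otimes\eta y)$. Let
$$D=\{(x,y)\in L^\infty(\mu_1)\times L^\infty(\mu_2):\ \|\xi x\|_p\le\|\xi\|_p,\ \ \|\eta y\|_{q'}\le\|\eta\|_{q'}\}.$$
Then $D\subset W$, and $w\le w(1,1)$ on $D$.

The kernel $k$ is supported on $\{\xi>0\}\times\{\eta>0\}$. The subspaces $\xi L^\infty$ and $\eta L^\infty$ are dense in $L^p(\{\xi>0\})$ and $L^{q'}(\{\eta>0\})$. Hence (1) and the definition of $\|k\|$ give
$$\operatorname{Re}\Phi(v)\le\|k\|\,\|\xi\|_p\,\|\eta\|_{q'}=\sup_D\operatorname{Re}\hat v\le\sup_D w\le w(1,1).\qquad\square$$

### Step 2. An expectation with the required moments

Let $H$ be the vector space of functions $h:W\to\mathbb C$ such that $|h|\le w$ for some weight $w$. If $\|f\|_1=\|g\|_1=1$, Jensen's inequality gives
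$$|\hat f(x,y)|^p\le\int|f|\,|x|^p\,d\mu_1,\qquad |\hat g(x,y)|^{q'}\le\int|g|\,|y|^{q'}\,d\mu_2.\tag{4}$$
For an infinite exponent we have instead $|\hat f|\le1$, respectively $|\hat g|\le1$. In all cases, the weight $w\ge1$ given by $c=1$, $\sigma=|f|$, $\tau=|g|$ satisfies
$$|\hat f|\le w^{1/p},\qquad|\hat g|\le w^{1/q'},\qquad|\hat f\hat g|\le w^{1/p+1/q'}\le w.\tag{5}$$
The last inequality uses $q\le p$. By linearity, every $\hat v$ belongs to $H$.

**Lemma 2.** *There is a positive linear functional $E$ on $H$ such that, for all $f\in L^1(\mu_1)$ and $g\in L^1(\mu_2)$,*
$$E(1)=1,\qquad E(\hat f\hat g)=\Phi(f\otimes g),\qquad E(|\hat f|^p)\le\|f\|_1^p,\qquad E(|\hat g|^{q'})\le\|g\|_1^{q'}.$$
*Each inequality is asserted when its exponent is finite.*

*Proof.* For real $h\in H$, put
$$\Lambda(h)=\inf\{w(1,1): w\text{ is a weight and }h\le w\}.$$
Then $h(1,1)\le\Lambda(h)<\infty$, and $\Lambda$ is sublinear.

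The real-linear functional $\operatorname{Re}\hat v\mapsto\operatorname{Re}\Phi(v)$ is well defined: if $\operatorname{Re}\hat v=0$, apply Lemma 1 to $\pm v$ with $w=0$. By Lemma 1 again, it is dominated by $\Lambda$. Extend it by Hahn–Banach to a functional $E\le\Lambda$ on the real functions in $H$, and then complex-linearly to $H$.

If $h\le0$ then $E(h)\le\Lambda(h)\le0$, so $E$ is positive. The constants $\pm1$ are weights, so $E(\pm1)\le\pm1$ and hence $E(1)=1$. The identity $\operatorname{Re}E(\hat v)=\operatorname{Re}\Phi(v)$, applied to $v$ and $iv$, gives $E(\hat v)=\Phi(v)$. The two inequalities follow from (4), $E\le\Lambda$ and homogeneity. $\square$

### Step 3. From the expectation to a measure

**Lemma 3.** *There are a measure space $(\Omega,\pi)$ and a unital $*$-homomorphism $h\mapsto[h]$ from $\ell_\infty(W)$ to the bounded measurable functions on $\Omega$ with the following property. Every positive linear functional on $\ell_\infty(W)$ equals $h\mapsto\int[h]\,\rho\,d\pi$ for a unique $\rho\in L^1_+(\pi)$.*

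*Proof.* We have $\ell_\infty(W)=C(K)$, where $K$ is the Stone–Čech compactification of the discrete set $W$. By Zorn's lemma, choose a maximal family $(\nu_j)$ of mutually singular Radon probability measures on $K$. Let $(\Omega,\pi)$ be the disjoint union of the spaces $(K,\nu_j)$. Let $[h]$ be the continuous extension of $h$ on each copy of $K$.

By the Riesz theorem, a positive functional corresponds to a unique finite Radon measure $\nu$ on $K$. Let $\rho^{(j)}\nu_j$ be the part of $\nu$ that is absolutely continuous with respect to $\nu_j$. These parts are mutually singular, so their sum is at most $\nu$, and only countably many are nonzero. The remainder is singular to every $\nu_j$, so it vanishes by maximality. Thus $\nu=\sum_j\rho^{(j)}\nu_j$, and we take $\rho=\rho^{(j)}$ on the $j$-th copy of $K$.

In any such representation of $\nu$, the $j$-th term must be the $\nu_j$-absolutely continuous part of $\nu$. This gives uniqueness. $\square$

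By continuity, $h\mapsto[h]$ also preserves moduli and powers of nonnegative functions.

For each weight $w\ge1$, let $\rho_w$ be the density of the functional $h\mapsto E(hw)$. By uniqueness,
$$\rho_w=[w/w']\,\rho_{w'}\qquad\text{for weights }1\le w\le w'.\tag{6}$$
Let $1\le m\le\infty$. If $F$ is a function on $W$ such that $Fw^{-1/m}$ is bounded for some weight $w\ge1$, put
$$J_mF=[Fw^{-1/m}]\,\rho_w^{1/m}\in L^m(\pi).$$
By (6), this does not change when $w$ is increased. Any two weights $\ge1$ are dominated by their sum, so $J_m$ is well defined and linear. Clearly $\|J_\infty F\|_\infty\le\sup|F|$, and for $m<\infty$,
$$\|J_mF\|_m^m=\int\big[\,|F|^m/w\,\big]\,\rho_w\,d\pi=E(|F|^m).$$
By (5) and Lemma 2, the maps $f\mapsto J_p\hat f$ and $g\mapsto J_{q'}\hat g$ are therefore well-defined linear contractions.

Now compute $J_p\hat f$, $J_{q'}\hat g$ and $J_r1$ with one common weight $w$. Since $1/p+1/q'+1/r=1$,
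$$\int J_p\hat f\cdot J_{q'}\hat g\cdot J_r1\,d\pi=\int[\hat f\hat g/w]\,\rho_w\,d\pi=E(\hat f\hat g)=\Phi(f\otimes g).\tag{7}$$
Computing with the constant weight $1$ instead shows that $J_r1=\rho_1^{1/r}$.

If $p=q$, then $J_r1=1$. So (7) is (3), with $\mu=\pi$, $Rf=J_p\hat f$ and $Qg=J_{q'}\hat g$.

If $q<p$, then $J_r1$ vanishes outside $\{\rho_1>0\}$. On that set put
$$d\mu=\rho_1\,d\pi,\qquad Rf=\rho_1^{-1/p}J_p\hat f,\qquad Qg=\rho_1^{-1/q'}J_{q'}\hat g.$$
Then $\mu$ is a probability measure because $E(1)=1$. The maps $R$ and $Q$ are contractions into $L^p(\mu)$ and $L^{q'}(\mu)$, and (7) is again (3). This proves (a) ⇒ (b). $\blacksquare$

## 3. The elementary implications

### (b) ⇒ (c)

By homogeneity, it suffices to show that $|\Phi(v)|\le\alpha'(v;M,N)$ when $\|R\|<1$, $\|S\|\le1$ and $v\in M\otimes N$.

By approximating the images of a basis of $M$, we can write $R|_M$ as a norm limit of contractions $R':M\to L^p(\mu)$ whose values are simple functions. Each such map has the form
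$$R'f=\sum_i a_i(f)\,\frac{1_{G_i}}{\|1_{G_i}\|_p},$$
with $a_i\in M^*$ and finitely many disjoint sets $G_i$ such that $0<\|1_{G_i}\|_p<\infty$. Put
$$b_i(g)=\frac{\langle S1_{G_i},g\rangle}{\|1_{G_i}\|_q},\qquad\lambda_i=\frac{\|1_{G_i}\|_q}{\|1_{G_i}\|_p}.$$
Then $\langle SIR'f,g\rangle=\sum_i\lambda_ia_i(f)b_i(g)$.

These families satisfy (2). For the first condition, $\lambda_i=1$ if $p=q$, and $\lambda_i=\mu(G_i)^{1/r}$ if $q<p$. The other two hold because $R'$ and $S$ are contractions and the normalized indicators are isometrically the unit vector bases of $\ell_p$ and $\ell_q$. Hence
$$\Big|\sum_i\lambda_i(a_i\otimes b_i)(v)\Big|\le\alpha'(v;M,N).$$
As $R'\to R|_M$, the left side tends to $|\Phi(v)|$. $\blacksquare$

### (c) ⇒ (a)

We prove (1). Write $k=\sum_n f_n\otimes g_n$, and suppose first that $f_n,g_n,x,y$ are integrable simple functions. Choose finitely many disjoint sets $A_j$ of finite positive measure such that $M=\operatorname{span}\{1_{A_j}\}$ contains $x$ and all $f_n$. Choose $N$ in the same way for $y$ and the $g_n$. Then $v=k\cdot(x\otimes y)$ belongs to $M\otimes N$.

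Take families satisfying (2). Each $a_i\in M^*$ is integration against a function in $M$, which we also call $a_i$. Testing (2) on $f=1_{A_j}$ gives $\|(a_i(s))_i\|_{\ell_p}\le1$ for every $s$. So the sequence $(\|xa_i\|_p)_i$ has $\ell_p$-norm at most $\|x\|_p$. Likewise, $(\|yb_i\|_{q'})_i$ has $\ell_{q'}$-norm at most $\|y\|_{q'}$. By Hölder's inequality,
$$\begin{aligned}\Big|\sum_i\lambda_i(a_i\otimes b_i)(v)\Big|&=\Big|\sum_i\lambda_i\iint k\cdot(xa_i\otimes yb_i)\Big|\\&\le\|k\|\sum_i|\lambda_i|\,\|xa_i\|_p\,\|yb_i\|_{q'}\le\|k\|\,\|x\|_p\,\|y\|_{q'}.\end{aligned}$$
Thus $\alpha'(v)\le\|k\|\,\|x\|_p\,\|y\|_{q'}$, and (c) gives (1).

Both sides of (1) are norm continuous in $f_n,g_n,x,y$. So (1) holds whenever these functions are supported on sets of finite measure, since there the simple functions are dense for every exponent.

In general, multiply $f_n,x$ by $1_A$ and $g_n,y$ by $1_B$, where $A$ and $B$ have finite measure. This does not increase the right side of (1). Let $A$ and $B$ increase to the $\sigma$-finite supports of the integrable functions $\sum|f_nx|$ and $\sum|g_ny|$. Then (1) follows by dominated convergence. $\blacksquare$

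## 4. The pointwise form (d)

Assume $p>1$ and $q<\infty$. Then (b) is equivalent to the existence of a representation (3) with $\mu$ admissible and $\|R\|\,\|Q\|\le C$: given $S$, take $Q=S^*|_{L^1(\mu_2)}$. As in [3], it remains to represent $R$ and $Q$ by functions.

We use the classical Dunford–Pettis–Phillips theorem [5, Chapter III]. If $\nu$ is a finite measure and $Z$ is a reflexive Banach space, then
$$a\longmapsto\Big(f\mapsto\int fa\,d\nu\Big)$$
is an isometry from the Bochner space $L^\infty(\nu;Z)$ onto $\mathcal B(L^1(\nu),Z)$. For $Z=L^\infty(\mu)$ with $\mu$ finite, the same holds with $L^\infty(\nu\times\mu)$ in place of the Bochner space, because both sides are the dual of $L^1(\nu\times\mu)$. Restricting to sets of finite measure extends these identifications to $\nu=\mu_1,\mu_2$ (see Remark 1).

They apply to $Z=L^p(\mu)$ and $Z=L^{q'}(\mu)$. Indeed, $p,q'>1$, and one of these exponents can be infinite only when $q<p$, in which case $\mu$ is a probability measure. So pairs $(R,Q)$ correspond, with equal norms, to pairs $(a,b)$ in the spaces of (d), through $Rf=\int fa\,d\mu_1$ and $Qg=\int gb\,d\mu_2$. By Fubini's theorem,
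$$\int Rf\cdot Qg\,d\mu=\iint\langle a(s),b(t)\rangle\,f(s)g(t)\,d\mu_1(s)\,d\mu_2(t).$$
Hence (3) holds for all $f,g$ if and only if $\phi(s,t)=\langle a(s),b(t)\rangle$ almost everywhere. This completes the proof of the theorem. $\blacksquare$

**Remark 1 (measures that are not $\sigma$-finite).** The identification $L^\infty(\mu_i;Z)=\mathcal B(L^1(\mu_i),Z)$, on which [3] also relies, is understood locally. An element of $L^\infty(\mu_i;Z)$ is a uniformly bounded, compatible family of Bochner classes on the sets of finite measure. The identity in (d) holds almost everywhere on each product of two such sets. For $\sigma$-finite measures this is the usual meaning, and for decomposable measures the family is given by a single function.

Some local reading is unavoidable. For counting measure on $[0,1]$, the kernel $1_{\{s=t\}}$ is a multiplier, being the covariance of independent random signs. But any representation (d) of it has $\|a(s)-a(s')\|\ge1/\|b\|$ for $s\ne s'$, so $a$ is not separably valued. Conditions (a), (b) and (c) are unaffected by this point.

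**Remark 2 (mixed endpoints).** For $1=q<p<\infty$ and $1<q<p=\infty$, the arXiv version of [3, Corollary 4.3] attaches the space $L^\infty(\mu_i\times\mu)$ to the factor with the finite exponent. This is a misprint: it would make both factors bounded, contrary to [3, Proposition 5.3]. Statement (d) is the corrected form.

**Remark 3 (matrices).** For counting measures on $\mathbb N$, Section 4 is not needed. Put $x_j=Re_j$ and $y_i=Qe_i$ in (3). This gives [3, Corollary 4.5] for all $1\le q\le p\le\infty$: a matrix $(c_{ij})$ is a Schur multiplier on $\mathcal B(\ell_p,\ell_q)$ of norm at most $C$ if and only if
$$c_{ij}=\int x_jy_i\,d\mu,\qquad\sup_j\|x_j\|_p\,\sup_i\|y_i\|_{q'}\le C,$$
for some admissible $\mu$ and some $x_j\in L^p(\mu)$, $y_i\in L^{q'}(\mu)$.
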